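\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{define*}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\chebX}{\mathrm{X}}
\newcommand{\chebY}{\mathrm{Y}}
\newcommand{\AND}{~\wedge~}

\title{Diophantine sets of polynomials over number fields:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Demeyer's theorem that recursively enumerable sets
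are diophantine over $\calR[Z]$, for $\calR$ any recursive subring of a number field.
It needs only elementary algebra and the corresponding theorem for $\Z$.
\end{abstract}

\section{Introduction}

Demeyer (\cite{demeyer}) proved that every recursively enumerable (r.e.)\ subset
of $\calR[Z]^k$ is diophantine if $\calR$ is a recursive subring of a number field.
The purpose of this paper is to prove that theorem by elementary means.

The model for such results is the DPRM theorem of Davis, Putnam, Robinson
and Matiyasevich (\cite{matiy}, see also \cite{davis}):
\emph{every r.e.\ subset of $\Z^k$ is diophantine over $\Z$.}
Denef (\cite{denef-zt}) carried it over to $\Z[Z]$
with the help of Pourchet's theorem on sums of squares,
and Zahidi (\cite{zahidi}) treated polynomials over the integers
of a totally real number field.
Demeyer's theorem has since been extended to certain infinite algebraic
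extensions of $\Q$ by Degroote and Demeyer (\cite{degroote-demeyer}),
and to rings of $S$-integers in function fields over number fields
by Miller and Shlapentokh (\cite{miller-shlapentokh}).

Demeyer's proof defines $\Z[Z]$ inside $\calR[Z]$ and then applies Denef's theorem.
Its deepest ingredient is a diophantine definition of the degree,
which rests on the work of Kim and Roush (\cite{kim-roush})
on quadratic forms over $p$-adic function fields.
It also quotes diophantine definitions of $\Z$ (\cite{shlapentokh})
and of the non-zero elements (\cite{mb}).
The proof below assumes none of these four results, and it does not define the degree.
Apart from textbook algebra, we quote only the DPRM theorem.
In particular, the case $\calR = \Z$ is a new proof of Denef's theorem.

\subsection{Definitions}

Throughout, $\calR$ is an integral domain of characteristic zero.
Number fields enter as rings of coefficients only in section~\ref{sec-re}.

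\begin{define*}
A ring is \emph{recursive} if its elements can be numbered by $\N$
in such a way that addition and multiplication become computable.
A set of tuples from such a ring is \emph{recursively enumerable}
if some algorithm lists the corresponding tuples of numbers.
\end{define*}

If $\calR$ is recursive, then so is $\calR[Z]$.
Our proof works for every numbering of $\calR[Z]$ as in this definition.

\begin{define*}
A set $\calS \subseteq \calR[Z]^k$, or the corresponding relation, is \emph{diophantine}
if there is a polynomial $p$ with coefficients in $\calR[Z]$ for which
$$
	a \in \calS \iff (\exists x \in \calR[Z]^n)\big(p(a,x) = 0\big).
$$
\end{define*}

Divisibility and congruence are diophantine relations.
Diophantine relations are closed under existential quantification.
They are also closed under conjunction,
because $p = q = 0$ is equivalent to $p^2 - Zq^2 = 0$.

We put $\deg 0 = -\infty$.
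The following obvious fact about $\calR[Z]$ will be used four times:
\begin{equation}\label{small}
	U \equiv V \pmod{M} \AND \deg U < \deg M \AND \deg V < \deg M
	\quad\Longrightarrow\quad U = V.
\end{equation}

\subsection{Overview}

Let $T$ be a second variable.
We fix an effective numbering of $\Z[T]$,
and call the number of a polynomial its \emph{code}.
Demeyer's theorem follows quickly from the next statement,
which is proved in section~\ref{sec-intpol}.

\begin{theorem*}
For every integral domain $\calR$ of characteristic zero,
the relation ``$F = P(Z)$'' between $F \in \calR[Z]$
and the code of $P \in \Z[T]$ is diophantine.
\end{theorem*}

In particular, $\Z[Z]$ is diophantine in $\calR[Z]$.
This was shown in \cite[Theorem~12]{demeyer}
for noetherian $\calR$ such that the degree is diophantine.
Whether equality of degrees is diophantine for $\calR = \C$
is listed as an open problem in \cite{gpp}.

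To say that an unknown $G \in \calR[Z]$ equals a given $Q(Z)$,
it is enough to prescribe $G$ modulo a high power of $Z$ and to bound its degree.
For the congruence we use Demeyer's observation that the divisors
of the polynomials $1 - T^N$ are $T$-adically dense in $1 + T\Z[T]$.
For the bound we use divisibility.
By linear algebra, $Q$ divides a non-zero Wronskian $A'B - AB'$
in which $A$ and $B$ are products of factors $1 - T^d$ (Proposition~\ref{wronskian}).
By Taylor's formula, $G$ divides this Wronskian if and only if
$$
	G^2 \mid A(Z+G)B(Z) - A(Z)B(Z+G).
$$
Thus we have to evaluate $A$ and $B$ at an unknown polynomial $S$.
The key is Proposition~\ref{rigid}: if $C$ divides $1 - T^N$,
then two congruences single out $C(S)$ among the divisors of $1 - S^N$,
however large the degree of $S$ may be.
A second use of density then takes us from $C(S)$ to $A(S)$.

\section{Special polynomials}\label{sec-special}

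This section collects the algebra which we need.
Diophantine sets play no role in it.

\subsection{Chebyshev polynomials}

For $n \in \Z$, the Chebyshev polynomials $\chebX_n, \chebY_n \in \Z[T]$ are given by
\begin{equation}\label{cheb}
	\big(T + \sqrt{T^2-1}\big)^n = \chebX_n + \chebY_n \sqrt{T^2-1}.
\end{equation}
They satisfy $\deg \chebX_n = |n|$, $\chebX_n(1) = 1$ and $\chebY_n(1) = n$.
The next result is due to Denef (\cite[Lemma~2.1]{denef-pell});
we include the usual descent.

\begin{prop}\label{pell}
For non-constant $S \in \calR[Z]$, the solutions in $\calR[Z]$ of $X^2 - (S^2-1)Y^2 = 1$
are the pairs $(X,Y) = \pm(\chebX_n(S), \chebY_n(S))$ with $n \in \Z$.
\end{prop}

\begin{proof}
The solutions, written formally as $X + Y\sqrt{S^2-1}$,
form a group containing $\varepsilon = S + \sqrt{S^2-1}$.
We show by induction on $\deg Y$ that each one has the form $\pm\varepsilon^n$.
If $Y = 0$, then $X = \pm 1$. Let $Y \neq 0$.
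Multiplication by $\varepsilon^{\pm 1}$ replaces $Y$ by $SY \pm X$.
These two polynomials have sum $2SY$, so one of them has degree greater than $\deg Y$.
Their product is $Y^2 - 1$, so the other has degree less than $\deg Y$.
\end{proof}

Let $S, U \in \calR[Z]$.
Modulo $S^2 - 2SU + 1$, the element $S - U$ is a square root of $U^2 - 1$.
Substituting in \eqref{cheb}, we obtain Julia Robinson's congruence (see \cite{davis}):
for $n \geq 0$,
\begin{equation}\label{robinson}
	S^n \equiv \chebX_n(U) + (S-U)\chebY_n(U) \pmod{S^2 - 2SU + 1}.
\end{equation}

\subsection{Root-of-unity polynomials}

The divisors in $\Z[T]$ of the polynomials $1 - T^N$
are called \emph{root-of-unity polynomials} in \cite{demeyer}.
Their density is Proposition~7 of that paper.
We follow the same strategy, with factors that make the proof shorter.

\begin{prop}\label{dense}
Given $m \geq 1$ and $P \in \Z[T]$ with $P(0) = 1$,
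there are $N \geq 3$ and a divisor $C$ of $1 - T^N$ in $\Z[T]$
such that $C \equiv P \pmod{T^m}$.
\end{prop}

\begin{proof}
For a prime $\ell$, let $\Phi_\ell = 1 + T + \dots + T^{\ell-1}$.
If we multiply a polynomial with constant term $1$ by $\Phi_\ell(\pm T^d)$,
then its coefficient of $T^d$ changes by $\pm 1$ and the lower ones stay the same.
Starting from $C = 1$, we can therefore make the coefficients
of $T, T^2, \dots, T^{m-1}$ agree in turn with those of $P$.
We do this with a new prime $\ell > 2m$ for every factor.

The factor $\Phi_\ell(\pm T^d)$ is monic and divides $1 - T^{2d\ell}$,
so its zeros are simple and are roots of unity.
If $\zeta$ is such a zero, then $\zeta^{2d}$ has order $\ell$.
Since $\ell > 2d$, it follows that $\ell$ is the largest prime factor of the order of $\zeta$.
Hence no two factors have a common zero,
and $C$ divides $1 - T^N$ for every common multiple $N$ of the numbers $2d\ell$.
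\end{proof}

Write $\mu_N$ for the set of $N$-th roots of unity
in an algebraically closed field $\Omega \supseteq \calR$.

\begin{lemma}\label{indep}
For $N \geq 3$, the numbers $1 - N/\zeta$ with $\zeta \in \mu_N$
are multiplicatively independent.
\end{lemma}

\begin{proof}
All complex conjugates of the algebraic integer $1 - N/\zeta$
have absolute value at least $2$.
So it is not a unit, and some prime $\frakp$ of $\Q(\mu_N)$ divides it.
It suffices to show that $\frakp$ divides no $1 - N/\eta$
with $\eta \in \mu_N \setminus \{\zeta\}$.
Otherwise $\zeta \equiv N \equiv \eta \pmod{\frakp}$.
But $\zeta - \eta$ divides $N\zeta^{N-1}$, the derivative of $T^N - 1$ at $\zeta$.
This gives $\zeta \equiv N \equiv 0 \pmod{\frakp}$, which is absurd.
\end{proof}

Recognising a polynomial by its value at a large integer is an idea
from \cite{denef-zt}, used again in \cite{zahidi} and \cite{demeyer}.
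There the integer grows with the degree of the polynomial.
In the next proposition it does not depend on $S$.

\begin{prop}\label{rigid}
Let $N \geq 3$ and let $C$ be a divisor of $1 - T^N$ in $\Z[T]$ with $C(0) = 1$.
Let $S, V \in \calR[Z]$ with $S$ non-constant.
Then $V = C(S)$ if and only if
\begin{equation}\label{rigid-eq}
	V \mid 1 - S^N \AND V \equiv 1 \pmod{S} \AND V \equiv C(N) \pmod{S - N}.
\end{equation}
\end{prop}

\begin{proof}
Clearly $C(S)$ satisfies \eqref{rigid-eq}.
For the converse we work in $\Omega[Z]$ and put $\delta := \deg S$.
Since $V$ divides $\prod_{\zeta \in \mu_N}(S - \zeta)$,
it is a constant times a product $\prod_\zeta V_\zeta$,
where $V_\zeta$ is a monic divisor of $S - \zeta$.
Let $e_\zeta := \deg V_\zeta$.

For $y \in \Omega$, write $S - y = a(Z - s_1)\cdots(Z - s_\delta)$,
where $a$ is the leading coefficient of $S$, and define
$$
	\nu(y) := V(s_1) \cdots V(s_\delta).
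$$
A linear factor $Z - t$ of $V_\zeta$ has $S(t) = \zeta$,
so it contributes $\prod_i (s_i - t) = (-1)^\delta(\zeta - y)/a$ to this product.
Therefore
$$
	\nu(y) = c \prod_{\zeta \in \mu_N} (1 - y/\zeta)^{e_\zeta}
$$
with $c$ independent of $y$.
The two congruences in \eqref{rigid-eq} give $\nu(0) = 1$ and $\nu(N) = C(N)^\delta$.
Thus $c = 1$ and
$$
	\prod_{\zeta \in \mu_N} (1 - N/\zeta)^{e_\zeta}
	= C(N)^\delta
	= \prod_{C(\zeta) = 0} (1 - N/\zeta)^{\delta}.
$$
By Lemma~\ref{indep}, we have $e_\zeta = \delta$ if $C(\zeta) = 0$ and $e_\zeta = 0$ otherwise.
So $V$ is a constant multiple of $\prod_{C(\zeta) = 0}(S - \zeta)$, and hence of $C(S)$.
Both $V$ and $C(S)$ take the value $1$ at a zero of $S$, so they are equal.
\end{proof}

\subsection{Wronskians}

Let $\calA \subseteq \Z[T]$ be the set of finite products of polynomials $1 - T^d$
with $d \geq 1$, where factors may be repeated.
We now choose the exponents in such products so as to control a logarithmic derivative.
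This device is borrowed from Belyi's second proof of his three point theorem (\cite{belyi}).

\begin{prop}\label{wronskian}
For every $Q \in \Z[T]$ with $Q(0) = 1$, there are $A, B \in \calA$
such that $A'B - AB'$ is a non-zero multiple of $Q$ in $\Z[T]$.
\end{prop}

\begin{proof}
Let $r := \deg Q + 1$ and $E := \prod_{d=1}^{r}(1 - T^d)$.
The $r$ polynomials
$$
	L_d := E \cdot \frac{-d\,T^{d-1}}{1 - T^d} \in \Z[T] \qquad (1 \leq d \leq r)
$$
are linearly dependent in $\Q[T]/(Q)$, which has dimension $r - 1$.
So there are integers $a_d$, not all zero, such that $Q$ divides $L := \sum a_d L_d$.
By Gauss's lemma it does so in $\Z[T]$.
The $L_d$ vanish to different orders at $T = 0$, so $L \neq 0$.
Put
$$
	A := E \prod_{a_d > 0} (1 - T^d)^{a_d}
	\quad\text{and}\quad
	B := E \prod_{a_d < 0} (1 - T^d)^{-a_d}.
$$
Then $A'/A - B'/B = L/E$, and therefore $A'B - AB' = L \cdot (A/E) \cdot B$.
\end{proof}

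\section{Defining polynomials with integer coefficients}\label{sec-intpol}

We define successively the integers, the powers $S^n$,
the values $A(S)$ for $A \in \calA$, and the values $P(Z)$ for all $P \in \Z[T]$.

A relation involving a variable $S$ is called \emph{diophantine for non-constant $S$}
if it agrees with some diophantine relation whenever $S$ is non-constant.
Each time we use such a relation inside a formula,
the polynomial in the place of $S$ will already be known to be non-constant.

\subsection{Integers and powers}

The first assertion below is Shlapentokh's (\cite[Theorem~5.1]{shlapentokh}).
As in the version of her argument given in \cite{miller-shlapentokh},
we let the parameter of the Pell equation depend on the unknown.

\begin{lemma}\label{integers}
The set $\Z$ is diophantine in $\calR[Z]$.
The relation ``$n \in \Z$ and $(X,Y) = (\chebX_n(S), \chebY_n(S))$''
is diophantine for non-constant $S$.
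\end{lemma}

\begin{proof}
Let $S$ be non-constant and let $n \in \calR[Z]$ have degree less than $\deg S$.
Consider the formula
\begin{equation}\label{pell-eq}
	X^2 - (S^2-1)Y^2 = 1 \AND (S-1) \mid X - 1 \AND (S-1) \mid Y - n.
\end{equation}
By Proposition~\ref{pell} and $\chebX_j(1) = 1$, the first two conditions say that
$(X,Y) = (\chebX_j(S), \chebY_j(S))$ for some $j \in \Z$.
Since $\chebY_j(1) = j$, the third then says that $j \equiv n \pmod{S-1}$,
which means $j = n$ by \eqref{small}.
So \eqref{pell-eq} holds if and only if
$n \in \Z$ and $(X,Y) = (\chebX_n(S), \chebY_n(S))$.

For any $n \in \calR[Z]$, the polynomial $S = Z + Z^2 n$ satisfies our assumptions.
With this $S$, formula \eqref{pell-eq} is solvable in $X$ and $Y$ exactly when $n \in \Z$.
This proves the first assertion.
For the second, add the condition $n \in \Z$ to \eqref{pell-eq}.
\end{proof}

From now on, \emph{a variable ranging over $\Z[T]$ stands for its code.}
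By Lemma~\ref{integers} and the DPRM theorem,
every r.e.\ relation between integers and elements of $\Z[T]$
is diophantine over $\calR[Z]$.
Examples are ``$N \geq 3$'', ``$A \in \calA$'', ``$C \mid 1 - T^N$'' and ``$c = C(N)$''.
We use such relations freely in our formulas.

\begin{lemma}\label{powers}
The relation ``$W = S^n$'' between $W, S \in \calR[Z]$ and an integer $n \geq 1$
is diophantine for non-constant $S$.
\end{lemma}

\begin{proof}
Put $U := Z(1 + ZW)\chebX_n(S)$.
Its degree exceeds both $\deg W$ and $n \deg S$,
and hence so does the degree of $S^2 - 2SU + 1$.
By \eqref{robinson} and \eqref{small}, we have $W = S^n$ if and only if
$$
	W \equiv \chebX_n(U) + (S-U)\chebY_n(U) \pmod{S^2 - 2SU + 1}.
$$
As $S$ and $U$ are non-constant, this is diophantine by Lemma~\ref{integers}.
\end{proof}

\subsection{Products of the polynomials $1 - S^d$}

We first define $P(S)$ modulo a power of $S$.
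For $P \in \calA$, a divisibility condition then makes the definition exact.

\begin{lemma}\label{congruence}
The relation ``$W \equiv P(S) \pmod{S^m}$'' between $W, S \in \calR[Z]$,
an integer $m \geq 1$ and $P \in \Z[T]$ with $P(0) = 1$
is diophantine for non-constant $S$.
\end{lemma}

\begin{proof}
By Proposition~\ref{dense}, the relation holds if and only if
there are $N \geq 3$, $C \in \Z[T]$ and $V \in \calR[Z]$ such that
$$
	C \equiv P \pmod{T^m} \AND C \mid 1 - T^N \AND V = C(S) \AND W \equiv V \pmod{S^m}.
$$
The first two conditions are recursive, and they imply $C(0) = 1$.
By Proposition~\ref{rigid}, we may then replace the third by \eqref{rigid-eq}.
Lemma~\ref{powers} takes care of $S^N$ and $S^m$.
\end{proof}

\begin{prop}\label{products}
The relation ``$W = A(S)$'' between $W, S \in \calR[Z]$ and $A \in \calA$
is diophantine for non-constant $S$.
\end{prop}

\begin{proof}
We show that $W = A(S)$ if and only if there is an integer $N \geq 1$ with
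\begin{equation}\label{products-eq}
	A \mid (1 - T^N)^N \AND W \mid (1 - S^N)^N \AND W \equiv A(S) \pmod{S^{N^2+1}}.
\end{equation}
Since $S$ and $1 - S^N$ are non-constant,
this is diophantine by Lemmas~\ref{powers} and~\ref{congruence}.

Write $A = (1 - T^{d_1}) \cdots (1 - T^{d_j})$.
If $W = A(S)$, then \eqref{products-eq} holds
for any common multiple $N > j$ of the $d_i$.
Conversely, \eqref{products-eq} implies that $W$ and $A(S)$ both divide $(1 - S^N)^N$.
So both have degree at most $N^2 \deg S$, and they are equal by \eqref{small}.
\end{proof}

\subsection{All polynomials with integer coefficients}

\begin{theorem}\label{evaluation}
For every integral domain $\calR$ of characteristic zero,
the relation ``$F = P(Z)$'' between $F \in \calR[Z]$
and the code of $P \in \Z[T]$ is diophantine.
\end{theorem}

\begin{proof}
Put $Q := 1 + T^2 P$ and $G := 1 + Z^2 F$, so that $F = P(Z)$ is equivalent to $G = Q(Z)$.
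Whatever $F$ is, $G$ is non-zero and $Z + G = 1 + Z + Z^2 F$ is non-constant.
We show that $G = Q(Z)$ if and only if there are
$A, B \in \calA$, $H \in \Z[T]$ and an integer $m \geq 1$ such that
\begin{gather}
	H = A'B - AB' \AND H \neq 0 \AND Q \mid H \AND \deg H < m, \label{ev-data}\\
	G \equiv Q(Z) \pmod{Z^m}, \label{ev-cong}\\
	G^2 \mid A(Z+G)B(Z) - A(Z)B(Z+G). \label{ev-div}
\end{gather}
These conditions are diophantine.
Indeed, \eqref{ev-data} is a recursive relation between $m$ and the codes,
\eqref{ev-cong} is covered by Lemma~\ref{congruence},
and \eqref{ev-div} by Proposition~\ref{products} with $S = Z$ and $S = Z + G$.

We have $A(Z+G) \equiv A(Z) + G A'(Z) \pmod{G^2}$, and likewise for $B$.
So if $H = A'B - AB'$, then
$$
	A(Z+G)B(Z) - A(Z)B(Z+G) \equiv G \cdot H(Z) \pmod{G^2},
$$
and \eqref{ev-div} says precisely that $G$ divides $H(Z)$.

Suppose that $G = Q(Z)$.
Proposition~\ref{wronskian} provides $A$, $B$, $H$ and $m$ satisfying \eqref{ev-data}.
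Then \eqref{ev-cong} is trivial, and \eqref{ev-div} holds because $Q \mid H$.

Conversely, suppose that \eqref{ev-data}--\eqref{ev-div} hold.
Then $G$ and $Q(Z)$ both divide the non-zero polynomial $H(Z)$,
so both have degree less than $m$.
By \eqref{ev-cong} and \eqref{small}, they are equal.
\end{proof}

\section{Recursively enumerable sets}\label{sec-re}

It remains to pass from integer coefficients to coefficients in $\calR$.
As in \cite[Section~5]{demeyer}, we do this with a basis of the number field.

\begin{theorem}[Demeyer]
If $\calR$ is a recursive subring of a number field,
then a subset of $\calR[Z]^k$ is diophantine if and only if it is recursively enumerable.
\end{theorem}

\begin{proof}
A diophantine set can be listed by searching for the solutions of its equation.
Conversely, let $\calS \subseteq \calR[Z]^k$ be r.e.

The $\Q$-span $K$ of $\calR$ is a number field, say of degree $d$.
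Multiplying a primitive element by a suitable integer,
we find $\alpha \in \calR$ with $K = \Q(\alpha)$.
For every $(F_1, \dots, F_k) \in \calR[Z]^k$, there are then
an integer $y \geq 1$ and polynomials $P_{ij} \in \Z[T]$ such that
\begin{equation}\label{basis}
	y F_i = \sum_{j=0}^{d-1} P_{ij}(Z)\,\alpha^j \qquad (1 \leq i \leq k).
\end{equation}
Let $\calT$ be the set of all tuples $(y, (P_{ij}))$ with $y \geq 1$
which satisfy \eqref{basis} for some element of $\calS$.
We can list $\calS$ and test \eqref{basis} in the recursive ring $\calR[Z]$,
so $\calT$ is r.e.
Being a set of tuples of integers and codes,
it is diophantine by Lemma~\ref{integers} and the DPRM theorem.

Since $y \neq 0$, the equations \eqref{basis} determine the $F_i$.
Hence $(F_1, \dots, F_k)$ lies in $\calS$ if and only if
\eqref{basis} holds for some $(y, (P_{ij})) \in \calT$.
By Theorem~\ref{evaluation}, this condition is diophantine.
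\end{proof}

\begin{thebibliography}{99}

\bibitem{belyi}
G.~V. Belyi, \emph{A new proof of the three point theorem},
Sb.\ Math.\ \textbf{193} (2002), no.~3, 329--332.

\bibitem{davis}
Martin Davis, \emph{Hilbert's tenth problem is unsolvable},
Amer.\ Math.\ Monthly \textbf{80} (1973), no.~3, 233--269.

\bibitem{degroote-demeyer}
Claudia Degroote and Jeroen Demeyer,
\emph{Diophantine sets of polynomials over algebraic extensions of the rationals},
J.\ Symb.\ Log.\ \textbf{79} (2014), no.~3, 733--747.

\bibitem{demeyer}
Jeroen Demeyer, \emph{Diophantine sets of polynomials over number fields},
arXiv:0807.1970 (2008); published in
Proc.\ Amer.\ Math.\ Soc.\ \textbf{138} (2010), no.~8, 2715--2728.
Numbering and descriptions of the proof refer to the arXiv version.

\bibitem{denef-zt}
Jan Denef, \emph{Diophantine sets over $\Z[T]$},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{69} (1978), no.~1, 148--150.

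\bibitem{denef-pell}
Jan Denef, \emph{The Diophantine problem for polynomial rings of positive characteristic},
Logic Colloquium 78, North-Holland, 1979, pp.~131--145.

\bibitem{gpp}
Natalia Garcia-Fritz, Hector Pasten and Thanases Pheidas,
\emph{Non-Diophantine sets in rings of functions}, arXiv:2210.10556 (2022).

\bibitem{kim-roush}
Ki~Hang Kim and Fred Roush,
\emph{Diophantine unsolvability over $p$-adic function fields},
J.\ Algebra \textbf{176} (1995), no.~1, 83--110.

\bibitem{matiy}
Yuri Matiyasevich, \emph{Enumerable sets are Diophantine},
Soviet Math.\ Dokl.\ \textbf{11} (1970), 354--358.

\bibitem{miller-shlapentokh}
Russell Miller and Alexandra Shlapentokh,
\emph{On existential definitions of c.e.\ subsets of rings of functions of characteristic $0$},
arXiv:1706.03302 (2017).

\bibitem{mb}
Laurent Moret-Bailly,
\emph{Sur la d\'efinissabilit\'e existentielle de la non-nullit\'e dans les anneaux},
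Algebra \& Number Theory \textbf{1} (2007), no.~3, 331--346.

\bibitem{shlapentokh}
Alexandra Shlapentokh, \emph{Diophantine definitions for some polynomial rings},
Commun.\ Pure Appl.\ Math.\ \textbf{43} (1990), 1055--1066.

\bibitem{zahidi}
Karim Zahidi, \emph{On diophantine sets over polynomial rings},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{128} (2000), no.~3, 877--884.

\end{thebibliography}

\end{document}
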